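\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{wrapfig}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\SA}[1]{\mathrm{SA}_{#1}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Cell-Probe Lower Bound\\ for Suffix Array Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

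\begin{abstract}
  A suffix array query on a text of length $N$ specifies a rank and asks
  where the suffix of that lexicographic rank begins. Grossi and Vitter
  (STOC 2000) asked whether, for binary texts, $\bigO(N)$ bits suffice to
  answer such queries in constant time. Kempa and Kociumaka (2026) showed
  that they do not: a deterministic data structure of $S\geq N$ bits needs
  $\Omega(\log\log N/\log((S/N)\log\log N))$ probes. Their proof reduces
  from ball inheritance and then invokes a lower bound of Gr{\o}nlund and
  Larsen (ICALP 2016), which rests on a multi-round probe-elimination argument.

  We give a short direct proof. It samples the memory once and shows that a
  data structure with too few probes would compress de Bruijn sequences
  below their entropy. Besides textbook inequalities, it uses only the
  classical count of these sequences. The resulting bound is also slightly
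  stronger, namely
  \[
    \Omega\left(\frac{\log\log N}{\log(2S/N)}\right).
  \]
  For $\bigO(N)$ bits, this raises the lower bound from
  $\Omega(\log\log N/\log\log\log N)$ to $\Omega(\log\log N)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{wrapfigure}{r}{0.3\textwidth}
  \vspace{-2ex}
  \centering\small
  \begin{tabular}{ccl}
    $i$ & $\SA{T}[i]$ & suffix\\ \hline
    0 & 0 & \texttt{00010111}\\
    1 & 1 & \texttt{0010111}\\
    2 & 2 & \texttt{010111}\\
    3 & 4 & \texttt{0111}\\
    4 & 7 & \texttt{1}\\
    5 & 3 & \texttt{10111}\\
    6 & 6 & \texttt{11}\\
    7 & 5 & \texttt{111}
  \end{tabular}
  \caption{The suffix array of the de Bruijn string $T=\texttt{00010111}$.
    After padding with zeros, each suffix starts with its own rank,
    written in binary.}\label{fig:example}
\end{wrapfigure}

The \emph{suffix array} $\SA{T}$ of a text $T$ records, for each rank $i$,
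the position at which the suffix of lexicographic rank $i$
begins~\cite{MM93}; see Figure~\ref{fig:example}. It is a basic tool of
text indexing, because the occurrences of any pattern appear in it
consecutively. Its drawback is its size: for a binary text of length $N$,
the plain array takes $\Theta(N\log N)$ bits.

Compressed indexes~\cite{GV00,FM05} save space at the price of slower
access. For every constant $\epsilon>0$, one can compute $\SA{T}[i]$ in
$\bigO(\log^\epsilon N)$ time from $\bigO(N)$ bits~\cite{GV00}. For
$1\leq t\leq\log\log N$, one can also do so in $\bigO(t)$ time from
$\bigO(Nt\log^{1/t}N)$ bits~\cite{Rao02}. Grossi and Vitter~\cite{GV00}
left open whether constant time and $\bigO(N)$ bits can be had together.
Kempa and Kociumaka~\cite[Theorem~1.1]{KK26a} recently ruled this out by
proving a general time-space tradeoff, restated below as
Corollary~\ref{cor:main}.

Their proof, the only one we are aware of, has two parts. The first reduces
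the \emph{ball inheritance} problem~\cite{CLP11} to prefix select queries,
these to suffix array queries over four letters, and these in turn to the
binary case. The second is the lower bound for ball inheritance due to
Gr{\o}nlund and Larsen~\cite{GL16}, and most of the difficulty lies there.
That bound is proved in a model extended with published bits and rejected
queries. Probes are eliminated one at a time. Each round discards some
inputs, rejects some queries, publishes a new set of cells, and moves to a
coarser view of a tree, and a separate scattering lemma shows that enough
queries remain. This suggests the following question.

\begin{center}
  \fbox{\parbox{0.8\textwidth}{\centering
    \textbf{Question:} \emph{Is there a short, direct argument that
    compact suffix arrays must be slow?}}}
\end{center}

\paragraph{Our Results}
We give such an argument. It consists of a variance computation
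(Lemma~\ref{lm:sparse}), a short induction (Lemma~\ref{lm:cover}), and an
encoding (Proposition~\ref{pr:encoding}). There is no intermediate problem
and no probe elimination, and the data structure is never modified.
We obtain the following bound.

\begin{theorem}[Suffix array lower bound]\label{th:main}
  There is an absolute constant $C$ such that the following holds in the
  cell-probe model with $\bigO(\log N)$-bit cells, for all sufficiently
  large $N$. If a deterministic data structure of $S\geq N$ bits answers
  suffix array queries on all binary texts of length $N$ using at most $t$
  probes per query, then
  \[
    \left(\frac{CS}{N}\right)^{t}\geq\frac{\log N}{\log\log N},
    \qquad\text{and hence}\qquad
    t=\Omega\left(\frac{\log\log N}{\log(2S/N)}\right).
  \]
\end{theorem}

The theorem of Kempa and Kociumaka follows over its entire range of
parameters.

\begin{corollary}[{\cite{KK26a}}]\label{cor:main}
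  With $\Theta(\log N)$-bit cells, a deterministic data structure that uses
  $S=\Omega(N)$ bits and supports suffix array queries on all binary texts
  of length at most $N$ needs
  \[
    \Omega\left(\frac{\log\log N}{\log((S/N)\log\log N)}\right)
  \]
  probes per query in the worst case.
\end{corollary}

The two bounds agree when $S\geq N(\log\log N)^{\Omega(1)}$.
Theorem~\ref{th:main} is stronger when $S=N(\log\log N)^{o(1)}$; in
particular, it gives $t=\Omega(\log\log N)$ for $S=\bigO(N)$. It also
applies to every larger alphabet, since binary texts remain valid inputs.
The paper~\cite{KK26a} additionally proves equivalences between (inverse)
suffix array queries and prefix queries. These are separate results, which
we neither use nor reprove.

\paragraph{Related Work}
Our argument owes its plan to Gr{\o}nlund and Larsen~\cite{GL16}. From them
we take the idea of revealing a sample of cells together with all
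frequently probed cells, and the insight that a few revealed bits cannot
steer many related queries to a common, rarely probed cell. They build on
the published bits of P\u{a}tra\c{s}cu and Thorup~\cite{PT06}, and cell
sampling was developed in~\cite{Sie04,PTW10,Lar12}. De Bruijn sequences have
served before as an incompressible family of strings, for example
in~\cite{Gag07}, and the order of their rotations, which underlies
Lemma~\ref{lm:rank}, is well known~\cite{Hig12}. Lemma~\ref{lm:sparse} is an
instance of the second moment method, with a hypothesis resembling the
spread conditions used for sunflowers~\cite{ALWZ21}. Our contribution is
Lemma~\ref{lm:cover}, which handles all probes with a single sample, and its
direct application to de Bruijn texts.

Other lower bounds for suffix array queries concern indexes whose size
depends on the compressibility of the text~\cite{KK26c} and indexes that
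keep the text separately in plain form~\cite{Tha26}. Inverse suffix array
queries are strictly easier than suffix array queries, as they admit
constant time in $\bigO(N)$ bits~\cite{KK26b}.

\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation and the model, and
Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:tools}
contains two lemmas on random samples of cells. Section~\ref{sec:lb}
presents the encoding and derives Theorem~\ref{th:main} and
Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

We write $[i\dd j]=\{i,\ldots,j\}$ and $[i\dd j)=\{i,\ldots,j-1\}$.
Logarithms are binary. Text positions and ranks start at $0$. The symbol
$\prec$ denotes the lexicographic order, in which a string precedes its
proper extensions.

\begin{definition}[Suffix array]
  For $T\in\{\zero,\one\}^N$ and $i\in[0\dd N)$, the value $\SA{T}[i]$ is
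  the position $p\in[0\dd N)$ such that exactly $i$ nonempty suffixes of $T$
  precede $T[p\dd N)$.
\end{definition}

We use the standard consequence of Kraft's inequality that a prefix-free
binary code with $M$ codewords has average codeword length at least
$\log M$~\cite[Chapter~5]{CT06}.

\subsection{Model of Computation}

In the cell-probe model~\cite{Yao81}, an $S$-bit data structure maps each
text to the contents of $s=\lceil S/w\rceil$ memory cells of $w$ bits each.
A deterministic query algorithm reads (\emph{probes}) cells one by one. Each
address that it reads, and its final answer, may depend arbitrarily on $N$,
on the query, and on the contents read so far. Only probes are counted.
We assume $w=\bigO(\log N)$.

\subsection{De Bruijn Strings}

\begin{definition}[Windows and de Bruijn strings]\label{def:db}
  Let $\ell\geq1$, $n=2^\ell$, and $D\in\{\zero,\one\}^n$. For
  $p\in[0\dd n)$, the \emph{window} $x_p$ is the string
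  $D[p]D[p+1]\cdots D[p+\ell-1]$, with indices taken modulo $n$. We identify
  it with the integer in $[0\dd n)$ that it represents, most significant bit
  first. We call $D$ a \emph{de Bruijn string of order $\ell$} if $x_0=0$
  and the windows $x_0,\ldots,x_{n-1}$ are pairwise distinct.
\end{definition}

The condition $x_0=0$ selects one rotation of each cyclic de Bruijn
sequence, so the classical enumeration reads as follows.

\begin{theorem}[{\cite{FS94,dB46}}]\label{th:db}
  There are exactly $2^{n/2-\ell}$ de Bruijn strings of order $\ell$, where
  $n=2^\ell$.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

In a de Bruijn string, the suffix at position $p$ has rank $x_p$. Thus, the
query whose answer is $p$ is itself a piece of the text, of length $\ell$.
Whenever we can identify this query using $\bigO(\log\ell)$ bits, we learn
$\ell$ bits of the text almost for free.

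\paragraph{Two Ways to Identify a Query}
We give the decoder a small random sample of the memory, together with the
few cells that more than $\ell^3$ queries probe. The decoder runs every query
until it finishes or requests a missing cell. It then reconstructs the text
from left to right. A query $x_q$ slightly ahead of the current position is
cheap to identify in two situations:
\begin{itemize}
\item The query finishes. Its answer $q$ then singles it out.
\item It requests a rarely probed cell that a recently decoded query also
  requests. It is then one of at most $\ell^3$ queries requesting that cell.
\end{itemize}

\paragraph{Why One of Them Usually Applies}
Consider the queries for a group of nearby positions. If few of them share
any one cell, then they finish almost independently, and so one of them is
likely to finish. Otherwise, take the earliest step at which many of them
probe the same cell. Before this step they are almost independent, and so
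two of them are likely to get as far as that cell. Lemma~\ref{lm:cover}
makes this precise: in any group, all but $\bigO(S/N)^t$ positions are likely
to be cheap to decode.

Our groups have $\Theta(\ell/\log\ell)$ positions. Unless $\bigO(S/N)^t$ is
at least of this order, the text is described by too few bits to be
consistent with Theorem~\ref{th:db}.

\section{Tools}\label{sec:tools}

Throughout this section, $\lambda\geq64$ is an integer, and $R$ is a random
set containing each cell independently with probability $\delta=64/\lambda$.
A \emph{trace} is a finite, possibly empty, sequence of distinct cells. Its
entries are numbered from $1$, and we also treat it as a set. A list of
traces may contain repetitions, which are counted with multiplicity.

\subsection{Sparse Lists of Traces}

\begin{definition}[Sparse list]
  Let $j\geq0$. A list of traces is \emph{$j$-sparse} if, for every
  $i\in[1\dd j]$, each cell is the $i$th entry of fewer than
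  $2\lambda^{i-1}$ traces in the list.
\end{definition}

Every list is $0$-sparse, and every sublist of a $j$-sparse list is
$j$-sparse.

\begin{lemma}\label{lm:sparse}
  Let $\pi_1,\ldots,\pi_k$ be a $j$-sparse list of $k=\lambda^j$ traces.
  With probability at least $7/8$, some trace in the list has its first $j$
  entries (all its entries, if it is shorter) in $R$.
\end{lemma}
\begin{proof}
  Truncate the traces to length at most $j$. Let $X_a=\delta^{-|\pi_a|}$ if
  $\pi_a\subseteq R$ and $X_a=0$ otherwise, and let $X=\sum_aX_a$. Then
  $\E[X_a]=1$ and $\E[X_aX_b]=\delta^{-|\pi_a\cap\pi_b|}$. Hence $\E[X]=k$
  and
  \[
    \Var[X]\leq\sum_{(a,b)\,:\,\pi_a\cap\pi_b\neq\emptyset}
      \delta^{-|\pi_a\cap\pi_b|},
  \]
  where the pairs are ordered and $a=b$ is allowed. For such a pair, let
  $i(a,b)$ be the least $i$ such that the $i$th entry of $\pi_b$ belongs to
  $\pi_a$. By symmetry, the pairs with $i(a,b)\leq i(b,a)$ contribute at
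  least half of the sum.

  Consider those of them with a fixed $a$ and a fixed value $i=i(a,b)$, and
  denote $u=j-i+1$. Since $i(b,a)\geq i$, every common cell is among the
  entries of $\pi_a$ numbered $i$ or higher, and there are at most $u$ such
  entries. Thus $|\pi_a\cap\pi_b|\leq u$. Moreover, the $i$th entry of
  $\pi_b$ is one of these cells, so sparsity leaves at most
  $u\cdot2\lambda^{i-1}=2uk\lambda^{-u}$ choices for $b$. Summing over $a$
  and $u$, and using $\lambda\delta=64$, we obtain
  \[
    \Var[X]\leq2k\sum_{u=1}^{j}2uk\,(\lambda\delta)^{-u}
      \leq4k^2\sum_{u=1}^{\infty}\frac{u}{64^u}
      =\frac{256}{63^2}\,k^2\leq\frac{k^2}{8}.
  \]
  Chebyshev's inequality now gives $\Pr[X=0]\leq\Var[X]/k^2\leq1/8$.
\end{proof}

\subsection{Covered Indices}

\begin{definition}[Survival, collision, and covering]\label{def:cover}
  A trace \emph{survives} if all its entries are in $R$. It \emph{reaches}
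  its $i$th entry if its first $i-1$ entries are in $R$. Two traces
  \emph{collide} if some cell is reached by both. In a list
  $\pi_1,\ldots,\pi_m$, an index $i$ is \emph{covered} if there is $b\geq i$
  such that $\pi_b$ survives or collides with $\pi_a$ for some $a<i$.
\end{definition}

\begin{example}
  Let $R=\{1,2\}$, and consider the list $(1,5),(3,5),(2,5),(4)$. No trace
  survives. The first and third traces collide, since both reach cell $5$.
  The covered indices are $2$ and $3$.
\end{example}

\begin{lemma}\label{lm:cover}
  In every list of traces of length at most $t$, fewer than $\lambda^t$
  indices are covered with probability less than $3/4$.
\end{lemma}
\begin{proof}
  Call these indices and their traces \emph{bad}. Badness does not depend on
  the outcome of $R$. We proceed in two steps.
  \begin{enumerate}
  \item We show by induction on $j$ that the list of bad traces is
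    $j$-sparse for every $j\geq0$. Suppose that it is $(j-1)$-sparse but not
    $j$-sparse. Then there are $2\lambda^{j-1}$ bad indices whose traces
    have the same $j$th entry $c$. Split them into the smaller half $A$ and
    the larger half $B$. By Lemma~\ref{lm:sparse} applied with $j-1$, each
    half has a trace reaching $c$ with probability at least $7/8$. With
    probability at least $3/4$, both halves do. In that case, the traces of
    some $a\in A$ and $b\in B$ collide, and $a<\min B\leq b$, so $\min B$ is
    covered. This contradicts the badness of $\min B$.
  \item Suppose that there are $\lambda^t$ bad indices. Their traces form a
    $t$-sparse list, so by Lemma~\ref{lm:sparse} one of them survives with
    probability at least $7/8$. In that case, the smallest of these indices
    is covered, which contradicts its badness.\qedhere
  \end{enumerate}
\end{proof}

\section{Cell-Probe Lower Bound for Suffix Array Queries}\label{sec:lb}

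Let $N$ be sufficiently large, and denote
\[
  \ell=\lfloor\log N\rfloor,\qquad n=2^\ell,\qquad
  g=128\lceil\log\ell\rceil,\qquad m=\lfloor\ell/g\rfloor\geq1.
\]

\subsection{The Hard Texts}

\begin{lemma}\label{lm:rank}
  Let $D$ be a de Bruijn string of order $\ell$ with windows
  $x_0,\ldots,x_{n-1}$, and let $T=D\,\zero^{N-n}$. Then
  $\SA{T}[N-n+x_p]=p$ for every $p\in[0\dd n)$.
\end{lemma}
\begin{proof}
  For binary strings $X$ and $Y$, the relation
  $X\zero^\infty\prec Y\zero^\infty$ implies $X\prec Y$: at the first
  mismatch, $Y$ has a $\one$, while $X$ has a $\zero$ or has already ended.
  Extend every suffix of $T$ by $\zero^\infty$. The $N-n$ suffixes starting
  outside $D$ become $\zero^\infty$. The extended suffix at $p<n$ begins with
  $x_p$, because $D$ begins with $\zero^\ell$. It also contains a $\one$,
  since either $x_p\neq0$ or it contains all of $D$. Therefore, the suffixes
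  starting outside $D$ come first, and the others follow in the order of
  their windows. The claim follows because the windows form a permutation of
  $[0\dd n)$.
\end{proof}

\subsection{The Encoding}

\begin{proposition}\label{pr:encoding}
  Consider a data structure as in Theorem~\ref{th:main}, with $s$ cells of
  $w$ bits, and assume $t\leq\ell$ and $S\leq N\log N$. For every set $R$ of
  cells, there is a prefix-free code for the de Bruijn strings of order
  $\ell$ such that the following holds. If $\lambda$ and $R$ are as in
  Section~\ref{sec:tools}, then the codeword of each string has expected
  length at most
  \[
    \frac{64sw}{\lambda}+\frac{5n}{16}+\frac{2\lambda^tn}{m}
      +\bigO\left(\frac{n}{\ell}\right).
  \]
\end{proposition}
\begin{proof}
  Fix a de Bruijn string $D$, and build the data structure for
  $T=D\,\zero^{N-n}$. For $x\in[0\dd n)$, by \emph{query $x$} we mean the
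  query for $\SA{T}[N-n+x]$. By Lemma~\ref{lm:rank}, query $x_p$ returns $p$.
  We use the following definitions.
  \begin{itemize}
  \item A cell is \emph{heavy} if more than $\ell^3$ of these $n$ queries
    probe it, and \emph{light} otherwise. There are at most
    $nt/\ell^3\leq n/\ell^2$ heavy cells. The trace $\pi(x)$ lists the
    distinct light cells probed by query $x$, in the order of their first
    probes. It has length at most $t$ and does not depend on $R$.
  \item The positive multiples of $g$ below $n$ are \emph{marked}. We split
    them into \emph{groups} of $m$ consecutive marked positions, the last
    group being possibly smaller. A group $p_1<p_2<\cdots$ gives the list of
    traces $\pi(x_{p_1}),\pi(x_{p_2}),\ldots$, and $p_i$ is \emph{covered} if
    the index $i$ is covered in this list (Definition~\ref{def:cover}).
  \item A query $x$ is a \emph{candidate} for a marked position $p$ if
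    \begin{enumerate}
    \item[(a)] $\pi(x)$ survives and query $x$ returns a position in the
      group of $p$, or
    \item[(b)] $\pi(x)$ collides with $\pi(x_a)$ for some $a<p$ in the group
      of $p$.
    \end{enumerate}
  \end{itemize}
  If $p$ is covered, then $x_q$ is a candidate for $p$ for some $q\geq p$ in
  the group of $p$. Since distinct queries have distinct answers, and each
  light cell lies in the traces of at most $\ell^3$ queries, $p$ has at most
  $m+(m-1)t\ell^3\leq\ell^5$ candidates.

  \medskip\noindent\emph{Components.}
  The codeword of $D$ has three parts, all written in fixed-width fields:
  \begin{enumerate}
  \item The contents of the cells in $R$, in the order of their addresses.
  \item The number of heavy cells, followed by their addresses and contents.
  \item For each marked position $p$, from left to right, a bit telling
    whether $p$ is covered, followed by:
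    \begin{itemize}
    \item if $p$ is not covered, the last $g$ bits of $x_p$;
    \item if $p$ is covered, the number $(q-p)/g\in[0\dd m)$ and the index
      of $x_q$ in the sorted list of candidates for $p$, where $q$ is the
      least position as above. This takes $6\lceil\log\ell\rceil$ bits.
    \end{itemize}
  \end{enumerate}

  \noindent\emph{Decoding.}
  The decoder knows $R$, because the code is defined for a fixed $R$. From
  the first two parts, it learns which cells are heavy, as well as the
  contents of all cells that are heavy or in $R$. It runs each query
  $x\in[0\dd n)$ until the query returns or requests a light cell outside
  $R$. The light cells requested in this run are exactly the cells that
  $\pi(x)$ reaches, and the run returns an answer exactly when $\pi(x)$
  survives.

  Starting from $x_0=0$, the decoder now recovers $x_p$ for the marked
  positions $p$ from left to right. The previous window $x_{p-g}$ supplies
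  the first $\ell-g$ bits of $x_p$. If $p$ is not covered, the remaining $g$
  bits are in the codeword. Otherwise, the decoder lists the candidates for
  $p$, which requires only the runs above and the windows already recovered,
  and it then reads off $q$ and $x_q$. Since
  $0\leq q-p\leq(m-1)g\leq\ell-g$, the window $x_q$ contains the last $g$
  bits of $x_p$.

  As $g\leq\ell$, the recovered windows determine $D$. The decoder reads the
  codeword sequentially and knows where it ends, so the code is prefix-free.

  \medskip\noindent\emph{Length.}
  The first part has expected length $\delta sw=64sw/\lambda$. Each field of
  the second part has $\bigO(\ell)$ bits, so this part has length
  $\bigO(n/\ell)$. In the third part, a marked position costs at most
  $1+6\lceil\log\ell\rceil\leq g/16$ bits, plus $g$ bits if it is not
  covered. There are at most $n/g$ marked positions and at most
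  $n/(gm)+1\leq2n/(gm)$ groups. By Lemma~\ref{lm:cover}, all but at most
  $\lambda^t$ positions in each group fail to be covered with probability at
  most $1/4$. The expected length of the third part is therefore at most
  \[
    \frac{n}{g}\cdot\frac{g}{16}
      +g\cdot\left(\frac14\cdot\frac{n}{g}+\lambda^t\cdot\frac{2n}{gm}\right)
      =\frac{5n}{16}+\frac{2\lambda^tn}{m}.\qedhere
  \]
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  We take $C=2^{25}$. We have $t\geq1$, since the texts $\zero^N$ and
  $\zero^{N-1}\one$ have different suffix arrays. If $t>\ell$ or
  $S>N\log N$, then $(CS/N)^t\geq\log N$ holds trivially. Otherwise, apply
  Proposition~\ref{pr:encoding} with $\lambda=\lceil1024\,sw/n\rceil$. Since
  $N/2<n\leq N\leq S\leq sw\leq2S$, we have $64\leq\lambda\leq2^{13}S/N$.

  By Theorem~\ref{th:db}, for every $R$, the average codeword length is at
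  least $n/2-\ell$. Taking the expectation over $R$ gives
  \[
    \frac n2-\ell\leq\frac{n}{16}+\frac{5n}{16}+\frac{2\lambda^tn}{m}
      +\bigO\left(\frac n\ell\right).
  \]
  Hence $\lambda^t\geq(1/16-o(1))\,m$. As
  $m=(2^{-7}-o(1))\log N/\log\log N$, for large $N$ we obtain
  \[
    \left(\frac{CS}{N}\right)^t\geq2^{12}\lambda^t\geq\frac{\log N}{\log\log N}.
  \]
  In either case, taking logarithms and using
  $\log(CS/N)\leq25\log(2S/N)$ yields the bound on $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  Pad the data structure to $S'=\max(S,N)$ bits, and apply
  Theorem~\ref{th:main} to the texts of length exactly $N$. Since
  $S=\Omega(N)$, we have $2S'/N\leq(S/N)\log\log N$ for large $N$, and the
  claim follows.
\end{proof}

\end{document}
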